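# Vineyards in every dimension: complete moves, sharp braid bounds, and realisation by plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Reidemeister-type theorem for ordinary persistence vineyards of arbitrary generic families of functions on closed manifolds of any dimension. We attach a braid to every closed vineyard, including those whose vines end on the diagonal, and factor it into explicit local contributions. This gives sharp bounds on monodromy and knotting, and a necessary and sufficient condition for the absence of monodromy. We also show that every closed braid is the radial vineyard of a simple closed plane curve along a simple loop.

## 1. Previous results and what is new

The strongest previous results are due to Chambers, Fillmore, Mukherjee, Roy, Stephenson and Wintraecken [1], building on their local analysis [2]. For distance functions on a generic **plane curve**, they list the moves of a vineyard under deformation of the observation loop. Their Theorem 1 states that a loop enclosing no singularity of type $A_1^2/A_1^2$ or $A_2/A_2$ has no monodromy and has unlinked vines. They conjecture that their list of moves is complete for general smooth families. They also ask for a braid theory that allows new strands, and leave open the realisation of a given link by a plane curve.

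In $\mathbb R^d$ with $d\ge3$, every link is known to occur as a sublink of a radial vineyard [3]. For simplicial filtrations, Hickok [4] and Giunti–Munch [5] relate monodromy qualitatively to ambiguous pairings. Changes of pairing in one-parameter families are classical [6, 7].

This paper proves the following.

* **Theorem A** proves the conjecture of [1] for ordinary persistence, in all dimensions and degrees and over any field.
* **Theorem B** replaces the vanishing criterion of [1] by an exact factorisation, sharp inequalities, and an equivalence, in the same generality.
* **Theorem C** solves the planar realisation problem. It also shows that the braid bound of Theorem B is attained for every braid.

Section 7 gives two limitations. The unlinking clause of [1, Theorem 1] is false for vines that end on the diagonal, and Theorem B(d) is a corrected form. The conjecture also fails for the extended pairs of extended persistence, already on the torus.

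We use standard ideas from braid monodromy, in particular Hurwitz moves, and Rudolph's braided surfaces [8].

## 2. Setting and statements

### Generic families

Let $M$ be a closed smooth manifold of positive dimension, and take homology over a field. Let $(f_p)_{p\in P}$ be a smooth family of functions on $M$, where $P$ is a compact oriented surface.

A critical level with just one critical point, which is nondegenerate, has type $A_1$. We use the following models for other levels. They are understood up to coordinate changes on $M$ depending on $p$, nondegenerate quadratic terms in the remaining variables, and addition of a smooth function of $p$.

| Type | Model |
|---|---|
| $A_1^2$ | two nondegenerate critical points with values $0,u$ |
| $A_2$ | $x^3-ux$ |
| $A_1^3$ | three nondegenerate critical points with values $0,u,v$ |
| $A_1A_2$ | $x^3-ux$, and a nondegenerate critical point with value $v$ |
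| $A_3$ | $\pm(x^4-ux^2+vx)$ |

The family is **generic** if each parameter is the origin of coordinates $(u,v)$ in which one of the following holds:

* at most one level is not of type $A_1$, and it has one of these models;
* exactly two levels are not of type $A_1$, each is of type $A_1^2$ or $A_2$, and their parameters are $u$ and $v$ respectively.

The second case gives the types $A_1^2/A_1^2$, $A_1^2/A_2$ and $A_2/A_2$. Thus the **bifurcation set** consists of $A_1^2$ curves, $A_2$ curves, and finitely many **vertices** of six types. A loop is generic if it avoids the vertices and is transverse to the curves. We assume that $\partial P$ is generic.

Generic families are residual [9, 10]. For a generic embedding of $M$ in Euclidean space, the radial family $|x-p|^2$ satisfies the corresponding multijet transversality conditions [11]. By parametric transversality, so does its pullback by almost every translate of a smooth map from $P$. The setting therefore includes that of [1].

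### Diagrams

We use two standard facts about sublevel persistence.

**(S)** In each degree, the bottleneck distance between the diagrams of $f$ and $g$ is at most $\|f-g\|_\infty$ [12].

**(M)** Finite endpoints of bars are critical values. If the critical points at a level are nondegenerate, their number equals the number of endpoints at that level, counting all degrees and including births of infinite bars.

Fix any set of degrees. Let $X(p)$ be the multiset of finite bars in those degrees, viewed in $H=\{(b,d):b<d\}$.

If $M$ is orientable, we may optionally add to $X(p)$ the point $(\min_C f_p,\max_C f_p)$ for each component $C$. These points vary continuously. Their coordinates are births of infinite bars, so $X$ still uses each endpoint at most once. For plane curves, this option gives the part of the extended diagram above the diagonal, as used in [1]. The rest of that diagram is its mirror image.

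The **vineyard** of a generic loop $\gamma$ is
$$V_\gamma=\{(t,x):x\in X(\gamma(t))\}\subset S^1\times H.$$
Its components are **vines**. A vine is either closed or has two ends on the diagonal. Let $|\alpha|$ be the duration of a vine $\alpha$, measured in periods, and put
$$\operatorname{mon}(V_\gamma)=\sum_\alpha\big(\lceil|\alpha|\rceil-1\big).$$
This vanishes exactly when there is no monodromy in the sense of [1, 2].

A **concurrence** occurs when two bars have an endpoint of equal value. It is a **knee** if the bars exchange the corresponding critical points.

### Local indices

Let $Z\subset P$ consist of the following two kinds of points. In each case $o=\pm1$ denotes the orientation of the coordinates $(u,v)$.

* A **collision** is a parameter $z$ at which $X(z)$ has a multiple point. We show in Section 3 that it is an $A_1^2/A_1^2$ vertex. Nearby, the two points have births $b_1,b_2$ and deaths $d_1,d_2$, which are smooth critical values. Take $u=b_1-b_2$ and $v=d_1-d_2$. For each open quadrant $Q$, put $\epsilon_Q=1$ if $b_1$ is paired with $d_1$ there, and $\epsilon_Q=-1$ otherwise. Define
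$$e(z)=\frac o2\sum_Q\epsilon_Q\in\{0,\pm1,\pm2\}.$$
* A **fold crossing** is an $A_2/A_2$ vertex at which both emerging bars belong to $X$. Let $u$ be the parameter of the lower level, and define $e(z)=o$.

A **sheet** is a connected component of
$$\Sigma=\{(p,x):p\in P\setminus Z,\ x\in X(p)\}.$$
A fold crossing is a **self-crossing** if its two emerging bars lie in the same sheet. Put
$$W=\sum_{z\in Z}|e(z)|,\qquad T=\#\{\text{collisions with }e=\pm1\}+\#\{\text{self-crossings}\}.$$

Section 4 associates to each generic loop a conjugacy class $\beta(\gamma)$ in $B_\infty=\bigcup_N B_N$, the **completed braid**. If no vine meets the diagonal, this is the usual braid of the vineyard.

A **band** is a conjugate of $\sigma_1^{\pm1}$. Let $\|\beta\|$ be the least number of bands in $B_\infty$ whose product is $\beta$; this is the biinvariant word norm studied in [13]. For an oriented link $\mathcal L$, let $\chi_4(\mathcal L)$ be the largest Euler characteristic of a smooth oriented surface in the four-ball, without closed components, bounded by $\mathcal L$.

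### The theorems

For Theorem A, let $P=S^1\times[0,1]$ with coordinates $(t,\mu)$. An **event** is a vertex, or a tangency of a bifurcation curve with a circle $\mu=\text{const}$. We assume that tangencies are quadratic, that all limiting tangents at vertices are transverse to these circles, and that events have distinct values of $\mu$. An arbitrarily small diffeomorphism of $P$ achieves this.

**Theorem A.** *Between events, the vines deform continuously, remain disjoint, and keep the cyclic order of their concurrences and diagonal ends. At an event, the change in the full barcode is the one below or its inverse.*

| Event | Change |
|---|---|
| tangency with $A_1^2$ | two concurrences are created |
| tangency with $A_2$ | a vine is created or split |
| $A_1^3$ | three concurrences reverse their order |
| $A_1^2/A_2$ | a concurrence and a diagonal end exchange order |
| $A_2/A_2$ | two diagonal ends exchange order |
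| $A_1^2/A_1^2$ | two concurrences exchange order; two vines of $X$ meet exactly when the vertex is a collision |
| $A_1A_2$ | two concurrences, neither a knee, are created at a diagonal end |
| $A_3$ | a vine with one knee is created |

*The completed braid changes only at events $z\in Z$. There it is multiplied by a conjugate of $\sigma_1^{\pm e(z)}$, with the sign given by the direction of passage.*

The first seven changes are on the list in [1]. The last is a vine creation combined with their single knee creation.

**Theorem B.** *Let $P$ be a disc and $\gamma=\partial P$.*

*(a) For suitable $w_z\in B_\infty$ and a suitable order of the factors,*
$$\beta(\gamma)=\prod_{z\in Z}w_z\,\sigma_1^{e(z)}\,w_z^{-1}.$$
*In particular, its exponent sum is $\sum e(z)$, and $\|\beta(\gamma)\|\le W$.*

*(b) We have $\operatorname{mon}(V_\gamma)\le T$. Moreover, $T=0$ if and only if no generic loop in $P$, simple or not, has monodromy.*

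*(c) Suppose $V_\gamma$ avoids the diagonal and has $n\ge1$ points in each time slice. Let $\mathcal L\subset S^3$ be this closed braid. Then*
$$W\ge n-\chi_4(\mathcal L).$$
*If $\mathcal L$ is a knot of four-ball genus $g_4$, this reads $W\ge n-1+2g_4$.*

*(d) If $W=0$, there is no monodromy, the completed braid is trivial, and the closed vines form an unlink.*

**Theorem C.** *For all $n\ge2$ and $L\ge1$ there is a generic smooth simple closed curve $M\subset\mathbb R^2$ with the following property. Let $\beta\in B_n$ be any product of $m\le L$ bands of $B_n$. Then there is a smooth disc $P\subset\mathbb R^2$, disjoint from the focal set, such that:*

* *the finite bars of the radial vineyard along $\partial P$ form exactly the closed braid of $\beta$;*
* *$W=T=m$.*

By Alexander's theorem, every link is therefore the radial vineyard of a plane curve, with no additional finite bars.

Theorem C makes all three inequalities in Theorem B sharp. A shortest band factorisation gives $W=\|\beta\|$ for every $\beta\in B_\infty$. The braid $\sigma_1\cdots\sigma_{n-1}$ gives equality in (b). The torus knots $(\sigma_1\cdots\sigma_{n-1})^q$, with $q>0$ prime to $n$, give equality in (c), since $2g_4=(n-1)(q-1)$ [14].

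## 3. Local structure of the barcode

Fix $p_0$, and let $\delta$ be a tenth of the least gap between critical values of $f_{p_0}$. Work in a neighbourhood where the models apply, $\|f_p-f_{p_0}\|_\infty<\delta$, and critical values move by less than $\delta$.

Call a bar of $f_p$ **short** if both its endpoints are near the same critical value of $f_{p_0}$. Call all other bars **long**. By (S), the long bars correspond bijectively to the bars of $f_{p_0}$, and converge to them as $p\to p_0$.

**Lemma 1.** *Near a critical level of $f_{p_0}$, the barcode is as follows.*

*(a) Type $A_1^j$: there are $j$ endpoints, belonging to distinct long bars, and no short bar.*

*(b) Type $A_2$ or $A_1A_2$: there are respectively zero or one long endpoints. For $u>0$ there is one short bar, joining the two critical values of the cubic. For $u\le0$ there is none.*

*(c) Type $A_3$: there is one long endpoint. There is one short bar when $8u^3>27v^2$, and none otherwise. For the sign $+$, the short bar joins the higher minimum of the quartic to its maximum. The sign $-$ is symmetric.*

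*In (b) and (c), the short bar has constant degree.*

*Proof.* Let $\ell$ be the number of long endpoints near the level. It is independent of $p$. Let $s(p)$ and $r(p)$ count the short bars and the critical points near the level. Whenever those critical points are nondegenerate, (M) gives
$$r(p)=\ell+2s(p).$$

In (a), $r=j$ and $s(p_0)=0$. Hence $\ell=j$ and $s=0$.

In (b) and (c), the $A_2$ curves divide the neighbourhood into two open regions. In one of them $r\le1$, which forces $s=0$ and $\ell=r$. In the other, $r=\ell+2$, so $s=1$. A bar survives small perturbations by (S), so $s=0$ on the common boundary as well. Also by (S), the short bar is continuous on the second region, has constant degree there, and has length tending to zero at the boundary.

It remains to identify the short bar when there are three critical values. By continuity, it uses a fixed pair of them on each chamber where they are distinct. If the chamber is adjacent to an $A_2$ curve, this must be the pair that merges on that curve.

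This settles both chambers inside the $A_3$ cusp. For $A_1A_2$, let $a<a'$ be the critical values of the cubic. The same argument settles the chambers $v<a$ and $v>a'$. In the chamber $a<v<a'$, continuity across $v=a$ excludes the bar $(a,v)$, and continuity across $v=a'$ excludes $(v,a')$. ∎

A multiple point of $X(p_0)$ requires two different levels, each carrying at least two endpoints. By Lemma 1 and genericity, $p_0$ is then an $A_1^2/A_1^2$ vertex, and there is exactly one double point. In particular, $Z$ is finite. Lemma 1 also gives:

**(L)** Near any $p_0\notin Z$, the set $X(p)$ consists of $|X(p_0)|$ distinct continuously varying points and at most one further point. The further point tends to the diagonal as $p\to p_0$.

## 4. The completed braid

The idea is to keep a stack of spare points below the diagonal. A point that dies is pushed onto the stack, and a point that is born is taken from it.

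Define
$$\psi(b,d)=(d-b)(b+i).$$
This is an orientation-preserving homeomorphism from $H$ to the open upper half-plane of $\mathbb C$. Since $b$ is bounded over $P$, points approaching the diagonal are sent towards $0$.

Write $n(p)=|X(p)|$, and choose $N\ge\max n+2$. Choose a continuous function $\nu$ on $P\setminus Z$ with
$$n(p)\le\nu(p)\le n(p)+1. \tag{1}$$
By (L), the constant $n(p_0)+1$ satisfies (1) near $p_0$, so a partition of unity provides such a function. Set
$$\widehat X(p)=\psi(X(p))\ \cup\ \{-i(j-\nu(p)):\ n(p)<j\le N\}.$$
This is a set of $N$ distinct points of $\mathbb C$.

**Lemma 2.** *The map $\widehat X$ from $P\setminus Z$ to the space of unordered $N$-point configurations is continuous.*

*Proof.* Let $p\to p_0$. If $n(p)=n(p_0)$, convergence follows from (L). If $n(p)=n(p_0)+1$, then (1) forces $\nu(p_0)=n(p_0)+1$. The top spare point at $p_0$ is then $0$, which is the limit of the image of the short bar. All other points converge as before. ∎

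We obtain a homomorphism $\pi_1(P\setminus Z)\to B_N$, and define $\beta(\gamma)$ to be the image of $\gamma$. Condition (1) is convex, so the choice of $\nu$ along $\gamma$ does not matter. Number the strands from top to bottom. Increasing $N$ adds a strand below all the others, which is the standard inclusion $B_N\subset B_{N+1}$. Thus the conjugacy class of $\beta(\gamma)$ in $B_\infty$ depends only on $V_\gamma$.

The vines are the portions of the completed closed braid in the open upper half-plane. If no vine meets the diagonal, we can take $\nu$ constant along $\gamma$. The completion then adds only split trivial strands.

**Lemma 3.** *A small positive loop around $z\in Z$ has completed braid conjugate to $\sigma_1^{e(z)}$.*

*Proof.* We traverse the loop counterclockwise in $(u,v)$. Passing to the orientation of $P$ multiplies the exponent by $o$.

*Collision.* All points except the colliding two stay in separate small discs. The exponent is therefore the total rotation of the line through those two points, divided by $\pi$. In the quadrant $Q$, their difference is $\pm(u,\epsilon_Qv)$, which rotates through $\epsilon_Q\pi/2$. The exponent is $\frac12\sum_Q\epsilon_Q$.

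*Fold crossing.* The lower short bar $\xi_1$ exists for $u>0$, and the higher one $\xi_2$ exists for $v>0$. Put $n_0=n(z)$. Take $\nu=n_0+1$ in the third quadrant and $\nu=n_0+2$ in the first, and interpolate in the other two.

The $n_0$ long points always lie above the remaining points. The spare points with $j\ge n_0+3$ always lie below them. So only the two middle points $\zeta_1,\zeta_2$ braid.

Start in the third quadrant, with $\zeta_1=0$ and $\zeta_2=-i$. Successively, $\zeta_1$ becomes $\psi(\xi_1)$, $\zeta_2$ becomes $\psi(\xi_2)$, $\zeta_1$ returns to the stack, and $\zeta_2$ returns to the stack. Hence $\zeta_1-\zeta_2$ travels from $i$ to $-i$.

This difference is real only when both bars exist and have the same length $h$. It then equals $h\,(b(\xi_1)-b(\xi_2))<0$. It therefore avoids the positive real axis, and its total rotation is $\pi$. ∎

## 5. Proofs of Theorems A and B

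### Proof of Theorem A

By Lemma 1, crossing an $A_1^2$ curve produces exactly one concurrence, and crossing an $A_2$ curve produces exactly one diagonal end. Neither occurs off the bifurcation set.

Over an interval without events, the bifurcation set is a union of disjoint graphs $t=t_j(\mu)$. Together with (S) and (L), this proves the first assertion. It remains to see how the circles $\mu=\text{const}$ meet the bifurcation set near an event.

At a quadratic tangency, two intersection points appear or disappear. For an $A_1^2$ curve, these are two concurrences. For an $A_2$ curve, the arc between them lies in $u>0$ or in $u<0$. By Lemma 1(b), this gives a creation or a split respectively.

At a vertex of type $A_1^3$, $A_1^2/A_2$, $A_2/A_2$ or $A_1^2/A_1^2$, two or three smooth curves cross pairwise transversally. The order of their intersections with the circle is reversed. Vines of $X$ meet only at collisions.

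At an $A_1A_2$ vertex, the bifurcation set consists of the curve $u=0$ and the two branches $v=\pm2(u/3)^{3/2}$. Both branches leave the vertex in the positive $u$-direction, and $\partial_u\mu\neq0$. Circles on one side of the event meet both branches once, and circles on the other side meet neither. All of them meet $u=0$ once. By Lemma 1(b), the two new concurrences are not knees.

At an $A_3$ vertex, the bifurcation set consists of the two branches of $8u^3=27v^2$ and the ray $v=0$, $u>0$ between them. All three leave the vertex in the positive $u$-direction. Circles on one side meet each once, and circles on the other side meet none. By Lemma 1(c), a vine is created, and it has a knee on the ray.

Finally, circles on the two sides of an event are homotopic in $P\setminus Z$ unless the event lies in $Z$. In that case they differ by a small loop around it, and Lemma 3 applies. ∎

### Proof of Theorem B

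**(a)** In $\pi_1(P\setminus Z)$, the boundary is a product of conjugates of small positive loops, one around each point of $Z$. Apply Lemma 3.

**(b)** For a sheet $S$, let $X_S(p)$ consist of the points of $X(p)$ that lie in $S$. It satisfies (L), so it has its own completion on $N$ strands. For a generic loop $\gamma'$, let $\pi_S(\gamma')$ be the permutation of this completed braid, and let $V_{S,\gamma'}$ be the part of the vineyard in $S$.

A cycle of $\pi_S(\gamma')$ of length $r$ gives a closed curve of duration $r$. The vines on this curve are disjoint, so their durations sum to at most $r$. Since $\lceil x\rceil-1<x$, they contribute at most $r-1$ to $\operatorname{mon}$. Summing over cycles,
$$\operatorname{mon}(V_{S,\gamma'})\le N-\#\{\text{cycles of }\pi_S(\gamma')\}. \tag{2}$$

Now consider the permutation of a small loop around $z\in Z$.

* At a collision with even $e$, the loop fixes every point of $X$, so it acts trivially for every sheet.
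* At a collision with odd $e$, it exchanges two points, which therefore lie in the same sheet. It gives a transposition for that sheet and acts trivially for the others.
* At a fold crossing, it gives a transposition if $S$ contains both short bars, by the proof of Lemma 3. Otherwise $X_S$ satisfies (L) at $z$ too. Its completion then extends over $z$, and the permutation is trivial.

Thus $\pi_S(\partial P)$ is a product of $T_S$ transpositions, where $\sum_ST_S=T$. Such a product has at least $N-T_S$ cycles. Summing (2) over sheets gives $\operatorname{mon}(V_\gamma)\le T$.

If $T=0$, every $\pi_S$ is trivial on generators of $\pi_1(P\setminus Z)$. By (2), no generic loop has monodromy.

Conversely, a small loop around a collision with odd $e$ has monodromy. Near a self-crossing, choose $p$ off the bifurcation set where both short bars exist, and join them by a path in their sheet. This path projects to a loop at $p$. Since $\Sigma\to P$ is a local homeomorphism, we can perturb the loop to be generic while keeping a lift with the same endpoints. One vine then meets a time slice twice, so there is monodromy.

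**(c)** By (a), for large $N$ the completed braid is a product of $W$ bands in $B_N$. Its closure therefore bounds a smooth oriented surface in the four-ball built from $N$ discs and $W$ bands [8]. This surface has Euler characteristic $N-W$ and no closed components.

The closure is the split union of $\mathcal L$ and an unlink with $N-n$ components. Attach a collar to the four-ball. In it, extend $\mathcal L$ as a product and cap the unlink with disjoint discs. This creates at most $N-n$ closed components, each of Euler characteristic at most $2$. Discarding them gives
$$\chi_4(\mathcal L)\ge (N-W)+(N-n)-2(N-n)=n-W.$$

**(d)** Since $T\le W$, part (b) excludes monodromy. By (a), the completed braid is trivial. The closed vines are components of its closure. ∎

## 6. Proof of Theorem C

We build a curve with many cancelling pairs of collisions of index $\pm1$, and then choose a disc containing suitable ones. We use distance instead of squared distance, which does not affect braids.

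**Step 1: an initial curve.** Take a polar graph whose radius has exactly $2n+2$ critical points, all nondegenerate and at equally spaced angles. Label them in cyclic order $y_0,x_0,y_1,x_1,\dots,y_n,x_n$, and prescribe
$$|y_0|=5,\qquad |x_0|=1,\qquad |y_j|=4,\quad |x_j|=2\quad(j\ge1).$$
Near each $x_j$ or $y_j$ with $j\ge1$, let the curve be an arc of the unit circle whose centre has norm $3$ and lies on the same ray.

Apply a twist $(\rho,\theta)\mapsto(\rho,\theta+\phi(\rho))$, with $\phi$ constant near $2$ and near $4$, that brings $y_j$ onto the ray of $x_j$. The curve stays simple, and its radius function is unchanged. The arcs at $x_j$ and $y_j$ now lie on one unit circle, with centre $q_j$. The points $q_1,\dots,q_n$ are consecutive vertices of a regular $(n+1)$-gon.

Fix a small open disc $U$ about the origin. For $p\in U$, the distance from $p$ has exactly $2n+2$ critical points, all nondegenerate and close to those above. The same holds for all sufficiently $C^2$-close curves. Write $b_j(p)$ and $d_j(p)$ for the critical values near $x_j$ and $y_j$. At present,
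$$b_j(p)=|p-q_j|-1,\qquad d_j(p)=|p-q_j|+1\qquad(1\le j\le n). \tag{3}$$

If $d_1<\dots<d_n$, the maximum near $y_j$ joins the component of $x_j$ to that of $x_0$. The finite bars are then $(b_j,d_j)$ for $1\le j\le n$.

If only $d_k$ and $d_{k+1}$ are in the reverse order, the components of $x_k$ and $x_{k+1}$ merge first. The two affected bars are
$$(\max(b_k,b_{k+1}),\,d_{k+1}),\qquad(\min(b_k,b_{k+1}),\,d_k).$$

Consider a transverse intersection of $\{b_k=b_{k+1}\}$ and $\{d_k=d_{k+1}\}$ at which the other inequalities $d_j<d_{j+1}$ hold. It is a collision, and the pairing differs from $(b_j,d_j)$ in exactly one quadrant. Its index is therefore
$$e=\operatorname{sign}\det D(b_k-b_{k+1},\,d_k-d_{k+1}). \tag{4}$$

**Step 2: one wall for each generator.** For $1\le k<n$, let $a_k$ be the unit vector in the direction $q_{k+1}-q_k$. These vectors are distinct. For small $\varepsilon>0$, put
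$$\ell_k=\{p:\langle p,a_k\rangle=\varepsilon\}.$$
Keep $q_1$, and successively replace $q_{k+1}$ by the reflection of the new $q_k$ in $\ell_k$. The centres move by $O(\varepsilon)$. Translate the circular arcs with their centres, using fixed cutoffs along the curve, so that (3) remains true on $U$.

Now $\ell_k$ is the bisector of $q_k$ and $q_{k+1}$. Hence
$$\Pi=\{p\in U:d_1<\dots<d_n\}=\{p\in U:\langle p,a_k\rangle<\varepsilon\text{ for all }k\}$$
is convex and contains the origin. Each $\ell_k$ contributes an edge, because $\varepsilon a_k$ satisfies all the other inequalities strictly. Along this edge, both $b_k=b_{k+1}$ and $d_k=d_{k+1}$.

**Step 3: cancelling pairs.** Choose a short closed segment $I_k$ inside each edge, so that $I_k$ and $I_{k+1}$ are seen from $q_{k+1}$ in disjoint sets of directions. This is possible because $q_{k+1}$ lies on neither line.

Fix $k$, and use Euclidean coordinates with $\ell_k=\{(s,0)\}$ and $q_{k+1}$ above it. For a positive function $r$ on $I_k$ with $|r'|<1$, define
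$$x_r(s)=\big(s-rr',\ r\sqrt{1-r'^2}\big).$$
Then $|x_r(s)-(s,0)|=r(s)$. Differentiating the square of this identity gives $x_r'(s)\perp x_r(s)-(s,0)$. So $r(s)$ is a critical value of the distance from $(s,0)$ to the curve $x_r$.

For $r=b_{k+1}|_{I_k}$, the map $x_r$ is the radial projection of $I_k$ onto the unit circle about $q_{k+1}$. It regularly parametrises a piece of our curve near $x_{k+1}$.

Replace this piece by $x_{r+\eta\chi}$, with $\eta>0$ small. Here $\chi$ is smooth and supported in the interior of $I_k$. We choose it to have exactly $2(L+1)$ zeros in some open subsegment $J_k$, all simple.

Do this for every $k$. By the choice of directions, the change near $x_k$ does not affect $b_k$ on $I_k$. Thus, on $I_k$,
$$b_{k+1}-b_k=\eta\chi,\qquad d_{k+1}=d_k.$$
By (4), the zeros in $J_k$ are collisions whose indices alternate between $1$ and $-1$.

Attach thin outer collars to $\Pi$ along the $J_k$, obtaining an open disc $\Omega$. Deaths are distinct in $\Omega$ away from the $J_k$, so there are no other collisions in $\Omega$.

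Join the origin to each collision by a straight segment. The order of deaths is constant along these segments. Define the generators of $B_n$ using that order. The loop that follows a segment, circles its endpoint on $J_k$, and returns then has braid $\sigma_k^{\pm1}$. Listed in angular order, these braids form a tuple of adjacent pairs $(x,x^{-1})$, with $L+1$ pairs for each generator.

Shrink $\Omega$ to a closed disc containing the segments in its interior, and perturb the curve to be generic. The collisions are transverse intersections, so they persist and remain locally unique. By compactness no others appear in $\Omega$, and the tuple is unchanged. This is the curve $M$.

**Step 4: choosing the disc.** Consider systems of arcs in $\Omega$ from the origin to the collisions, disjoint except at the origin. Passing one arc around the endpoint of its neighbour changes the tuple by the Hurwitz move
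$$(x,y)\mapsto(xyx^{-1},x)$$
or its inverse. One, two and two such moves respectively give
$$(x,x^{-1})\sim(x^{-1},x),$$
$$(x,x^{-1},y)\sim(y,x,x^{-1}),$$
$$(y,x,x^{-1})\sim(yxy^{-1},\,yx^{-1}y^{-1},\,y).$$
So a cancelling pair can be reversed, moved anywhere, or conjugated by any other entry, without changing the other entries.

Let $\beta=\tau_1\cdots\tau_m$ be the given product of bands. Keep one pair for each generator in reserve. Using the reserve pairs, convert $m$ of the other pairs into $(\tau_j,\tau_j^{-1})$ for $1\le j\le m$. Move the first to the front, and insert each subsequent pair into the middle of the preceding one. The tuple now begins
$$\tau_1,\dots,\tau_m,\tau_m^{-1},\dots,\tau_1^{-1}.$$

Let $P$ be a thin regular neighbourhood of the origin and the first $m$ arcs, with generic boundary. It contains exactly $m$ collisions, each of index $\pm1$, and its boundary has braid $\beta$. Since $P\subset U$, it misses the focal set, and each diagram has exactly $n$ finite bars. ∎

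## 7. Two limitations

### Vines ending on the diagonal can be linked

In [1], each vine ending on the diagonal is closed up separately along the diagonal. Its linking number with a closed vine of duration one is the winding number of their difference vector. This does not depend on the closing path, because along the diagonal that vector stays in an open half-plane. The linking number is invariant under isotopies keeping the ends on the diagonal, and it is zero for the unlinked vineyards of [1].

**Proposition D.** *There are a generic convex plane curve and a simple loop enclosing no vertex whose vineyard has a vine with ends on the diagonal that has linking number $\pm1$ with a closed vine.*

*Proof.* Put $\omega=(\cos\theta,\sin\theta)$. For smooth $g(\theta)$ and large $R$, let $h=R+g$. The curve $h\omega+h'\omega'$ is strictly convex. With $g_p=g-\langle p,\omega\rangle$, its squared distance from $p$ is $(R+g_p)^2+g_p'^2$, which has derivative $2(h+h'')g_p'$. For small $p$, its diagram is therefore that of $g_p$, reparametrised by $c\mapsto(R+c)^2$.

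Choose $g^0$ equal to $\theta^3$ near $0$ and to $-8(\theta-\pi/2)^3$ near $\pi/2$. Let its only other critical points be one nondegenerate maximum and one nondegenerate minimum. Let $\kappa$ be a smooth function equal to $0$ near $0$ and to $1$ near $\pi/2$.

For small $\lambda>0$, put $g=g^0-\lambda\kappa$ and $p=\lambda(s,t)$. With all derivatives, uniformly for bounded $x,s,t$,
$$g_p(\sqrt\lambda\,x)=-\lambda s+\lambda^{3/2}(x^3-tx)+O(\lambda^2),$$
$$g_p(\tfrac\pi2+\sqrt\lambda\,x)=-\lambda(1+t)-\lambda^{3/2}(8x^3-sx)+O(\lambda^2).$$
All critical points near these two angles have bounded $x$. Each new pair lies on a long monotone slope, so it forms a bar by the elder rule.

Call these bars $\xi$ and $\xi'$. Up to $o(1)$, they exist for $t>0$ and $s>0$ respectively. Their lengths, divided by $4\lambda^{3/2}$, tend to $(t/3)^{3/2}$ and $(s/6)^{3/2}$. The difference of their midpoints is $\lambda(1+t-s+o(1))$.

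Follow the simple polygonal arc
$$(\tfrac12,-1)\to(\tfrac12,3)\to(5,3)\to(5,-1)$$
in the $(s,t)$-plane. The bar $\xi'$ exists throughout. The bar $\xi$ is born with the larger midpoint and dies with the smaller one. Their midpoints agree only near $(4,3)$, where $\xi$ is the longer bar. Hence, when $\xi$ is closed up along the diagonal, $\xi-\xi'$ winds once around zero.

These properties survive small perturbations. Make the curve generic, and make the arc smooth, transverse to the bifurcation set and disjoint from its vertices. The boundary of a thin neighbourhood of the arc encloses no vertex. Along it, $\xi'$ gives a closed vine, and $\xi$ gives two vines whose linking numbers with it are $1$ and $-1$. ∎

The step of [1] that fails is the assertion that splitting an unlinked vine produces unlinked vines. Their conclusions about monodromy and closed vines are correct, and follow from Theorem B(d).

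### Extended pairs

The relative part of the extended diagram [15] is the finite ordinary diagram of $-f$, with coordinates negated and degrees shifted. Theorems A and B therefore apply to it.

The extended pairs can behave differently. On the torus, for small $u$, the function $\cos x+(1+u)\cos y$ has two saddles, with values $\pm u$. There are two extended pairs in degree one, and each saddle value occurs once as a birth and once as a death. The two points therefore coincide, on the diagonal, exactly when the saddle values agree. This holds for all nearby functions too.

Take $u=\mu-t^2$ near $t=\mu=0$. The two trajectories are locally disjoint for $\mu<0$ and meet twice for every small $\mu>0$. No small perturbation removes these intersections. This change is absent from the list in [1], so Theorem A cannot be extended unchanged to all extended pairs.
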